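# Infinite pruning fronts and the removal of recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a homeomorphism of the plane or of a closed orientable surface, let $P$ be the union of the interiors of a pruning collection of disks, and put $U=\bigcup_n f^n(P)$. For finite, partially ordered collections, de Carvalho constructed an isotopy supported in $U$ after which every point of $U$ is wandering. We allow collections of any cardinality, with no order, and construct an isotopy supported in $U$ after which no point of $U$ is recurrent. This realizes the pruning fronts of Smale's horseshoe that have infinitely many steps. The change of conclusion is necessary: we exhibit a countable pruning collection in the plane for which no isotopy supported in $U$ makes all of $U$ wandering.

## 0. Introduction

A pruning isotopy destroys the dynamics of a surface homeomorphism in an open invariant set and changes nothing outside it. The idea goes back to Cvitanović, Gunaratne and Procaccia [CGP]. They proposed to view a Hénon map as a horseshoe from which the orbits beyond a monotone curve, the *pruning front*, have been deleted. Such a curve may have infinitely many steps. Symbolic descriptions of this kind have since been proved for Lozi maps [I] and for certain Hénon maps [BS].

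De Carvalho [dC] constructed the isotopies for fronts with finitely many steps. He starts from a finite, partially ordered collection of bigons whose iterates overlap in a prescribed way. If $U$ is the orbit of their interiors, his isotopy is supported in $U$ and makes every point of $U$ wandering. In the language of [dCH2], $U$ is a *pruning region*. The theory was developed for surfaces by de Carvalho and Hall [dCH1, dCH2], and a differentiable version is used in [M2]. These theorems prune finitely many disks at a time. To go further, one takes the $C^0$ closure of the set of finitely pruned maps (see [M1]). That does not by itself provide a homeomorphism for a given infinite front.

Here we remove the finiteness and order hypotheses. For any pruning collection whose sides shrink uniformly, we construct an isotopy supported in $U$ from $f$ to a homeomorphism $f_P$ with **no recurrent point in $U$** (Theorem 5.5). The periodic orbits and invariant probability measures of $f_P$ are therefore exactly those of $f$ outside $U$.

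One would like every point of $U$ to be wandering, as in the finite case. **This is false** (Theorem 6.1), even for a countable collection satisfying every hypothesis of [dC] except finiteness. In particular, an increasing union of pruning regions need not be a pruning region. We do obtain wandering when the diameters of the disks tend to zero and a further condition holds, which is automatic if the complement of $U$ is totally disconnected. Because of that condition, this last statement complements the finite theorem rather than containing it.

The method differs from that of [dC]. We show that the sides of the disks, straightened in the hyperbolic metric of $U$, form a single geodesic lamination with no recurrent leaf, and we isotope $f$ to preserve it. Straightening of this kind is familiar from the Nielsen–Thurston and Handel–Miller theories [CB, CCF]. Here the straightened map must also extend continuously to an arbitrary closed set.

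Section 1 lists the results we quote. Section 2 develops the hyperbolic geometry of $U$ near its frontier. Section 3 defines pruning collections and their laminations, and Section 4 constructs the isotopies. Section 5 subdivides the periodic complementary regions of the lamination and proves the main theorem. Section 6 presents infinite fronts for the horseshoe, followed by the counterexample.

## 1. Preliminaries

Throughout, $S$ is a closed connected orientable surface with a Riemannian metric, and hence a Riemann surface. The homeomorphism $f:S\to S$ may reverse orientation. A homeomorphism of the plane is regarded as one of the sphere fixing $\infty$. A point is *recurrent* if it lies in its own $\alpha$- or $\omega$-limit set. The *support* of an isotopy is the open set of points it moves. The open unit disk $\mathbb D$ carries the hyperbolic metric unless we say "Euclidean".

**Theorem 1.1 (Koebe arcs).** *Let $p_k:\mathbb D\to S$ be holomorphic and uniformly Lipschitz. Let $A_k\subset\mathbb D$ be arcs whose Euclidean diameters are bounded below. If $p_k(A_k)$ converges to a point $z$, then $p_k\to z$ locally uniformly.*

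For the sphere this is [P, Theorem 9.2], which rests on [LV]. The general case follows by composing with meromorphic functions on $S$, since these separate points.

A homotopy of maps $S\to S$ is *strong rel $K$* if it is stationary on $K$ and at all times maps $S\setminus K$ into itself.

**Theorem 1.2 (Béguin–Crovisier–Le Roux [BCL, Theorem 3]).** *Let $K\subset S$ be closed and nonempty. A homeomorphism strongly homotopic to the identity rel $K$ is isotopic to the identity through an isotopy fixing $K$ pointwise.*

**Theorem 1.3 (Franks [F]).** *Let $\phi:\mathbb R^2\to\mathbb R^2$ be a lift of a torus homeomorphism whose linear part $A$ is hyperbolic. There is a continuous map $\Pi_\phi$, at bounded distance from the identity, with $\Pi_\phi\phi=A\Pi_\phi$. The unstable component of $\Pi_\phi(x)$ is the limit, as $n\to\infty$, of that of $A^{-n}\phi^n(x)$. Its stable component is the limit of that of $A^n\phi^{-n}(x)$.*

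## 2. The Circle at Infinity

Let $K\subset S$ be an infinite closed set with $f(K)=K$, and let $U=S\setminus K$.

**Notation.** Let $p:\tilde U\to U$ be the holomorphic universal covering, with one copy of $\mathbb D$ over each component of $U$. The *size* of $A\subset\tilde U$ is $|A|=\operatorname{diam}p(A)$. For $A\subset\overline{\mathbb D}$, $\operatorname{hull}A$ is the part in $\mathbb D$ of its closed convex hull. A *lift of degree $n$* is a homeomorphism between components of $\tilde U$ covering $f^n$. The lifts of degree $0$ are the deck transformations.

**Lemma 2.1.**

1. *There is a continuous increasing function $\omega$, with $\omega(0)=0$, such that $|\operatorname{hull}A|\le\omega(|A|)$ for all path-connected $A\subset\tilde U$.*
2. *In a fixed component of $\tilde U$, path-connected sets whose sizes tend to $0$ have Euclidean diameters tending to $0$.*
3. *If $p(x_k)\to z\in K$ and $y_k$ is at bounded distance from $x_k$, then $p(y_k)\to z$.*

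*Proof.* Choose three points of $K$. By the Schwarz–Pick lemma, $p$ is $1$-Lipschitz into the complete hyperbolic metric of their complement. Taking $z$ among them gives (3). That metric dominates a multiple of the metric of $S$, so $p:\tilde U\to S$ is Lipschitz. Now (2) follows from Theorem 1.1, as $p$ is not constant.

For (1), let $|A_k|\to0$ and $x_k\in\operatorname{hull}A_k$. We must show that the distance from $p(x_k)$ to $p(A_k)$ tends to $0$. Move $x_k$ to $0$ by a Möbius map and pass to a subsequence. If the Euclidean diameters of the $A_k$ are bounded below, Theorem 1.1 applies. If they tend to $0$, then $A_k\to0$ and the Lipschitz bound applies. □

An *access* is a lift of a path in $U$ converging to a point of $K$. By Lemma 2.1(2) it lands at a point of $S^1$, which we call *accessible*. The next lemma is a version of Nielsen's extension theorem; compare [CC].

**Lemma 2.2.** *Accesses to distinct points of $K$ land at distinct points of $S^1$. Every lift $\gamma$ extends to a homeomorphism of closed disks.*

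*Proof.* Suppose two accesses land at $\xi$. The hulls of their tails have small size and contain asymptotic rays to $\xi$. So the two tails lie in a path-connected set of arbitrarily small size. This proves the first claim. By Lemma 2.1(2), it also shows that their images under $\gamma$ land together. Thus $\gamma$ induces a bijection between accessible points.

Accessible points are dense. Indeed, let $x_k\to\xi\in S^1$. If $p(x_k)$ approaches $K$, lift a shortest path from $p(x_k)$ to $K$ and use Lemma 2.1(2). Otherwise there are deck transformations $\delta_k$ with $\delta_k(0)\to\xi$. A subsequence converges to $\xi$ at all but at most one point of $S^1$. There are at least two accessible points, since each component of $U$ has at least two frontier points. So accessible points accumulate at $\xi$.

The cluster set of $\gamma$ at $\xi$ is a connected subset of $S^1$. Suppose it contains an arc. Choose two cross-cuts ending along accesses at four distinct interior points of that arc. The preimage of one of them does not end at $\xi$. The cluster set then lies on one side of that cross-cut, which is absurd. So $\gamma$ extends continuously, and so does $\gamma^{-1}$. □

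**Lemma 2.3.** *Let $B$ be a small open ball about $z\in K$ whose boundary meets $K$. Suppose $p(x_k)\to z$. Let $\ell_k$ be a geodesic through $x_k$, and let $V_k$ be the component of $p^{-1}(B)$ containing $x_k$. For large $k$, $V_k$ has limit points in both open arcs of $S^1$ determined by $\ell_k$.*

*Proof.* The components of $p^{-1}(\partial B)$ form a locally finite family of proper lines, each projecting injectively. Suppose one of the two arcs contains no limit point of $V_k$. Then one such line separates $x_k$ from a neighborhood of that arc. It meets every ray from $x_k$ to the arc. Hence two of its points are joined by a segment passing within distance $1$ of $x_k$.

Let $r$ be the radius of $B$. Cut $\partial B$ into $m$ arcs of diameter at most $\delta$, where $\omega(\delta)<r/2$. Our segment has the same ends as a broken geodesic with at most $m+1$ pieces, each projecting within $r/2$ of $\partial B$. Since hyperbolic polygons are thin, the distance from $x_k$ to this broken geodesic is bounded in terms of $m$. For large $k$ this contradicts Lemma 2.1(3). □

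**Definition 2.4.** A *lamination* is a closed, deck-invariant set of pairwise disjoint geodesics in $\tilde U$, called *leaves*. The components of the complement of the leaves are its *gaps*. A lift $\gamma$ acts on geodesics and gaps through their ideal points, and we write $\gamma_*$ for this action. A lamination is *invariant* if every $\gamma_*$ takes leaves to leaves.

An object is *periodic* if a lift of nonzero degree preserves it. A leaf $\ell$ is *recurrent* if $\gamma_{k*}\ell\to\ell$ for lifts $\gamma_k$ of pairwise distinct degrees.

**Remark 2.5.** In an invariant lamination, a leaf bounding a nonperiodic gap which is a half-plane is not recurrent. Otherwise there would be infinitely many disjoint half-planes whose boundaries converge to a geodesic.

**Lemma 2.6.** *Every lamination is contained in one, not necessarily invariant, whose gaps are ideal triangles.*

*Proof.* Take a maximal lamination containing it. Let $G$ be a gap with deck stabilizer $\Gamma$. If $\Gamma$ is trivial, $G$ is a triangle, since otherwise the orbit of a diagonal could be added.

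Suppose $\Gamma$ is nontrivial. We find a geodesic that crosses none of its $\Gamma$-translates and joins a fixed point $\xi$ of some $\delta\in\Gamma\setminus\{1\}$ to an ideal point $\eta$ of $G$ not fixed by $\delta$. If $\Gamma$ is cyclic, any such $\xi,\eta$ will do. Otherwise $G/\Gamma$ contains a $\pi_1$-injective pair of pants, and we straighten a lift of a simple line spiralling to two of its boundary curves. The points $\delta^{\pm1}\eta$ lie on opposite sides of the geodesic, so it lies in $G$. This contradicts maximality. □

## 3. $(c,e)$-Disks and Their Lamination

**Definition 3.1.** A *$(c,e)$-disk* is a closed disk $D$, with interior $I$, whose boundary is the union of two arcs $C$ and $E$ meeting only at their endpoints, the *vertices*. The corresponding open arcs are $\mathring C$ and $\mathring E$. If $I\cap I'\ne\emptyset$, we write $D\succ D'$ when:

- (a) $C\cap I'=\emptyset$ and $E'\cap I=\emptyset$;
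- (b) if $\mathring C$ meets $\overline{I\cap I'}$ then $C\subset C'$, and if $\mathring E'$ meets $\overline{I\cap I'}$ then $E'\subset E$.

**Definition 3.2.** A nonempty family $\{D_i\}$ of $(c,e)$-disks, of any cardinality, is a *pruning collection* if:

1. whenever $I_i\cap I_j\neq\emptyset$, either $D_i\succ D_j$ or $D_j\succ D_i$;
2. whenever $n>0$ and $f^n(I_i)\cap I_j\ne\emptyset$, we have $f^n(D_i)\succ D_j$;
3. $\sup_i\operatorname{diam}f^n(C_i)\to0$ and $\sup_i\operatorname{diam}f^{-n}(E_i)\to0$ as $n\to\infty$.

We put $P=\bigcup_iI_i$, $U=\bigcup_{n\in\mathbb Z}f^n(P)$ and $K=S\setminus U$.

These are the definitions of [dC] with three requirements omitted: finiteness, the absence of $\succ$-loops, and the condition that intersecting sides of the same type have an arc as their union. For finite families, (3) is the dynamical assumption of [dC].

By (a), all vertices lie in $K$. By (3), $K$ contains distinct points arbitrarily close together, so it is infinite and Section 2 applies. Each statement below has a *dual*, obtained by exchanging $c$ with $e$, $\succ$ with $\prec$, and $f$ with $f^{-1}$.

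**Notation.** A *tile* $a$ of *time* $n(a)=n$ is a component of $p^{-1}(f^n(I_i))$, labelled by $(n,i)$. The tiles cover $\tilde U$. We write $b\succ a$ if the tiles meet and their disks are so related. This holds whenever they meet and $n(b)>n(a)$.

By Lemmas 2.1(2) and 2.2, the inverse of $p|_a$ extends to an embedding of $f^n(D_i)$ in $\overline{\mathbb D}$. So $\bar a$ has sides $C_a,E_a$ and two vertices on $S^1$. A cross-cut in $a$ joining the vertices divides $\overline{\mathbb D}$ into a half containing $C_a$ and a half containing $E_a$. Let $c_a,e_a$ be the closed arcs of $S^1$ in these halves.

The components of $C_a\cap\mathbb D$ and $E_a\cap\mathbb D$ are the *$c$-edges* and *$e$-edges* of $a$. Each is a cross-cut of $\mathbb D$, and they cut off from $a$ the components of $S^1\setminus\bar a$. For an edge $\beta$, let $\beta^*$ be the geodesic with the same ends. The *diagonal* of $a$ is the geodesic joining its vertices. The diagonals and the geodesics $\beta^*$ are the *basic leaves*.

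**Lemma 3.3.** *Let $b\succ a$.*

1. *If $\mathring E_a$ meets $\overline{a\cap b}$, then $E_a\subset E_b$.*
2. *The vertices of $b$, and the ends of every edge of $b$ which is not an $e$-edge of $a$, lie in $c_a$.*

*Proof.* (1) By (b), the inclusion holds in $S$. The two disks lie on the same side of the common arc near the given point, and hence along the whole arc. So a connected one-sided neighborhood of the open arc lies in both interiors. Its lifts to $a$ and to $b$ agree at some point, and therefore everywhere.

(2) The connected set $b$ meets $a$ and misses $E_a$. So the part of $b$ in the half containing $E_a$ lies in $a$. A point $\xi\in\bar b$ interior to $e_a$ thus belongs to $\mathring E_a\cap\overline{a\cap b}$. By (1), $\partial b$ coincides with $E_a$ near $\xi$. Hence $\xi$ is not a vertex of $b$, and any edge of $b$ ending there is an $e$-edge of $a$. □

**Proposition 3.4.** *No two basic leaves cross.*

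*Proof.* This is clear for leaves of one tile or of disjoint tiles. Let $b\succ a$. Lemma 3.3(2) and its dual cover the case where one leaf is a diagonal.

Suppose edges $\beta$ of $a$ and $\beta'$ of $b$ have linked ends. Then $\beta$ meets $b$ and $\beta'$ meets $a$, so $\beta\subset C_a$ and $\beta'\subset E_b$. The edges have a common point, which lies in some tile $m$. Condition (a) forces $b\succ m\succ a$. Neither edge is an edge of $m$. By Lemma 3.3(2) and its dual, the ends of $\beta'$ lie in $c_m$ and those of $\beta$ lie in $e_m$. So they are not linked. □

The closure $\mathcal L$ of the set of basic leaves is therefore an invariant lamination.

**Definition 3.5.** A set $L\subset\overline{\mathbb D}$ is *$n$-stable* if there is a sequence of tiles $a_k$ with $n(a_k)\ge n$ such that every point of $L$ is a limit of points $x_k\in C_{a_k}$. It is *$n$-unstable* if the same holds with $E_{a_k}$ and $n(a_k)\le n$. We apply these terms to a leaf or gap through its ideal points, and omit $n$ when its value is immaterial.

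Both properties pass to limits of leaves, and a lift of degree $d$ adds $d$ to $n$.

**Lemma 3.6.** *For each compact $Z\subset U$ there is $N$ such that the hulls of all $N$-stable and all $(-N)$-unstable sets miss $p^{-1}(Z)$. In particular, a stable or unstable leaf or gap is not periodic.*

*Proof.* If $n(a)$ is large, then $C_a$ is a limit of cross-cuts in $a$ of small size, by Definition 3.2(3). Their projections end in $K$. Apply Lemma 2.1(1). □

**Lemma 3.7.** *Let $\beta$ be a $c$-edge of $a$ which meets the tile $b$. Every compact subarc of $\beta$ lies in a tile $m$ with $n(m)\le n(b)$, and the components of $\beta\cap m$ have both ends on $E_m$. Hence $\beta^*$ is $n(b)$-unstable.*

*Proof.* Any tile $m$ meeting $\beta$ satisfies $m\succ a$. An end of a component of $\beta\cap m$ lies in $\overline{a\cap m}$. If it were on $\mathring C_m$, the dual of Lemma 3.3(1) would give $C_m\subset C_a$. Then $\beta$ would run along $\partial m$ near that end, which is absurd. So both ends are on $E_m$.

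Suppose $m\succ m'$ and a component of $\beta\cap m$ meets a component of $\beta\cap m'$. The first is contained in the second, because $m$ misses $E_{m'}$. Thus all these components form a cover of $\beta$ by intervals which are nested or disjoint. So any compact subarc lies in one of them.

We may enlarge the subarc so that it meets $b$. If its tile $m$ has $n(m)>n(b)$, then $m\succ b$, and we can replace $m$ by $b$. □

It follows that every basic leaf is both stable and unstable.

**Proposition 3.8.** *No leaf $\ell$ of $\mathcal L$ is recurrent.*

*Proof.* First suppose $\ell$ is periodic. Then it is not basic. Choose a lift $\gamma$ of positive degree fixing its ends and sides, and a basic leaf $\sigma$ very near $\ell$. One of $\sigma$ and $\gamma_*\sigma$ lies between the other and $\ell$. So either all forward or all backward iterates of $\sigma$ lie between $\sigma$ and $\ell$. This contradicts Lemma 3.6.

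By Remark 2.5, we may now assume that $\ell$ does not bound a half-plane gap. Then each open arc determined by $\ell$ contains an ideal point of a tile. Join two such points by a cross-cut covered by finitely many tiles, with times in $[-N,N]$.

If $\beta^*$ is near $\ell$, the edge $\beta$ meets this cross-cut. By Lemma 3.7 and its dual, $\beta^*$ is $N$-unstable or $(-N)$-stable. The same alternative holds trivially for diagonals. It therefore holds for all leaves near $\ell$.

Suppose $\gamma_{k*}\ell\to\ell$, with degrees $d_k\to+\infty$ (the other case is dual). By Lemma 3.6, $\ell$ is not stable. So $\gamma_{k*}\ell$ is $N$-unstable for large $k$. Then $\ell$ is $(N-d_k)$-unstable for all large $k$, again contradicting Lemma 3.6. □

## 4. Isotopies

In this section $K$ is any infinite closed invariant set.

**Proposition 4.1.** *For every invariant lamination there is a homeomorphism $g$, strongly homotopic to $f$ rel $K$, whose lifts move the leaves and gaps exactly as the corresponding maps $\gamma_*$ do.*

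*Proof.* By Lemma 2.6, enlarge the lamination to a lamination $\mathcal M$ with triangular gaps. Let $\gamma$ be a lift of degree one. We construct an equivariant homeomorphism $\tilde g$ taking $\mathcal M$ to $\gamma_*\mathcal M$.

*On the leaves.* We project and average, in the spirit of [G]. Parametrize a leaf $\ell$ and $\ell'=\gamma_*\ell$ by arclength, with corresponding directions. Let $\ell'(u(t))$ be the orthogonal projection of $\gamma(\ell(t))$ to $\ell'$. Then $u(t)\to\pm\infty$ as $t\to\pm\infty$. The function
$$v(t)=\tfrac12\Big(\sup_{s\le t}u(s)+\inf_{s\ge t}u(s)\Big)$$
is continuous, nondecreasing and onto. Write its graph as $(x(w),y(w))$, where $w=x+y$. Both $x$ and $y$ are nondecreasing and $1$-Lipschitz. Their convolutions $\hat x,\hat y$ with $\frac12e^{-|w|}$ are increasing homeomorphisms of $\mathbb R$, within $1$ of $x,y$. Set
$$\tilde g(\ell(\hat x(w)))=\ell'(\hat y(w)).$$

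This does not depend on the origins or the direction chosen. Since $\gamma$ is continuous on the closed disk, $u(t)\to\pm\infty$ locally uniformly in $\ell$. So $\tilde g$ is continuous on the union of the leaves.

*On the triangles.* The inscribed circle of a gap touches its sides at the corners of a central triangle. Foliate the three remaining spikes by geodesic chords whose ends lie on a common horocycle about the tip. All chords have length less than $1$. Map each chord linearly to the segment joining the images of its ends. Extend over the central triangles by homeomorphisms, chosen equivariantly. Each closed gap is then mapped homeomorphically to the corresponding one.

If points in distinct gaps converge to a point of a leaf, they eventually lie on chords whose lengths tend to $0$. So $\tilde g$ is a continuous bijection, and hence a homeomorphism. It induces $g:U\to U$. Put $g=f$ on $K$.

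*Continuity at $K$.* Let $p(x_k)\to z\in K$. We show that the projection of the segment $[\gamma x_k,\tilde gx_k]$ tends to $f(z)$. This proves that $g$ is a homeomorphism of $S$, and that the geodesic homotopy from $f$ to $g$ is strong rel $K$.

Suppose $z$ is isolated in $K$. Both $\gamma$ and $\tilde g$ descend to the punctured disks obtained by dividing by the parabolic groups at $z$ and $f(z)$. They have the same effect on the generator and on orientation, so both take the puncture to the puncture. The claim follows because horoballs are convex.

Otherwise there are arbitrarily small balls $B$ as in Lemma 2.3. Fix one, with its components $V_k$, and put
$$W_k=\operatorname{hull}\gamma(\operatorname{hull}V_k).$$
For large $k$, $V_k$ contains the ball of radius $2$ about $x_k$ and has limit points on both sides of every geodesic meeting that ball.

Let $\ell(t)$ be a point of a leaf in that ball. Then $W_k$ meets $\ell'$, so its projection $\ell'(T)$ to $\ell'$ lies within distance $1$ of $W_k$. We claim that $u(s)\le\sup T$ for all $s\le t$. This is clear if $\ell(s)\in\operatorname{hull}V_k$. If not, convexity shows that $\ell((-\infty,s])$ misses $V_k$. Were $u(s)>\sup T$, we could continue the image of this ray to $\ell'(+\infty)$ inside the half-plane projecting beyond $T$. The resulting path would join the ends of $\ell'$ and miss the connected set $\gamma V_k$. This is impossible, since $\gamma V_k$ has limit points on both sides of $\ell'$.

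Likewise $u(s)\ge\inf T$ for $s\ge t$. As $u(t)\in T$, we get $v(t)\in\overline T$. Hence $\tilde g$ maps all points of leaves within distance $1$ of $x_k$ into the $2$-neighborhood of $W_k$. This neighborhood is convex, so it contains $\tilde gx_k$ and the segment $[\gamma x_k,\tilde gx_k]$.

Finally, $p(W_k)$ contains $f(p(x_k))$. By Lemma 2.1(1), its diameter tends to $0$ with the radius of $B$, uniformly in $k$. Lemma 2.1(3) completes the proof. □

**Lemma 4.2.** *Let $g$ be a homeomorphism strongly homotopic to $f$ rel $K$. Suppose its nonwandering points in $U$ lie on an invariant, properly embedded smooth $1$-manifold $M\subset U$ with no periodic component. Suppose each point of $M$ has a neighborhood which $M$ cuts into two open halves, each disjoint from all its other iterates. Then $g$ is strongly homotopic rel $K$ to a homeomorphism under which every point of $U$ is wandering.*

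*Proof.* Choose a properly embedded tubular neighborhood $M\times[-2,2]$ whose fibers have hyperbolic length at most $1$. Let $\kappa$ collapse each $\{x\}\times[-1,1]$ to $x$, stretch the rest of the fiber linearly, and be the identity elsewhere. By Lemma 2.1(3), $\kappa$ is continuous on $S$ and strongly homotopic to the identity.

Put $g'=\kappa^{-1}g\kappa$ off the bands $M\times[-1,1]$. On the bands put $g'(x,t)=(gx,\pm t)$, with the sign given by the action of $g$ on the sides of $M$. Then $g'$ is a homeomorphism with $\kappa g'=g\kappa$, so it is strongly homotopic to $g$.

Points of $U$ off the bands are wandering. The union of the bands is invariant, and each band is disjoint from its other iterates. A point of a band has a neighborhood contained in that band together with the $\kappa$-preimage of one open half. So it is wandering too. □

## 5. The Proof of the Main Theorem

We return to a pruning collection and its lamination $\mathcal L$. Proposition 4.1 leaves room for recurrence only in periodic gaps, so we subdivide these.

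Fix a periodic gap $G$, with set of ideal points $\Lambda$, and work in its component $\mathbb D$. Let $\Gamma$ be the group of lifts preserving $\Lambda$. Call the components of $S^1\setminus\Lambda$ *bays*. By Proposition 3.8, no bay is periodic.

The *half-hulls* of a tile $a$ are $\operatorname{hull}(C_a\cap S^1)$ and $\operatorname{hull}(E_a\cap S^1)$. They are bounded by leaves, and by Lemma 3.6 neither contains $G$. So $\Lambda$ lies in the closed arc cut off by one edge $\beta_a$ of $a$. Let $R_a$ be the open side of $\beta_a$ containing $a$, and $O_a$ the other open side. Give $a$ and $R_a$ the type, $c$ or $e$, of $\beta_a$. Any two sets $O_a,O_b$ meet, because $\Lambda$ has at least three points.

A *petal* is a component of the union of all $R_a$ of one type. Let $\mathcal T$ be the graph whose vertices are the petals, with a *link* between two petals when they meet.

**Lemma 5.1.** *Regions $R_a$ of the same type are nested or disjoint. The graph $\mathcal T$ is a tree, and no petal is periodic. Each bay has a neighborhood in $\mathbb D$ contained in one petal.*

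*Proof.* If $a,b$ have the same type, then by (a) we may assume $\beta_b\cap a=\emptyset$. So $\beta_a$ lies in the closure of one side of $\beta_b$. Since $O_a\cap O_b\ne\emptyset$, the regions are nested or disjoint.

Each petal is therefore an increasing union of regions, whose ideal arcs lie in a single bay. Hence it is not periodic. The petals are connected open sets covering $\mathbb D$ with multiplicity at most two. As $\mathbb D$ is simply connected, their nerve $\mathcal T$ is a tree.

The leaf spanning a bay is a basic leaf or a limit of basic leaves. So the ideal arcs of suitable regions $R_{a_k}$ exhaust the bay. A subsequence of one type eventually lies in one petal. □

Each $\gamma\in\Gamma$ of positive degree preserves types and fixes no vertex, so it translates along an axis in $\mathcal T$. Call a link *essential* if it lies on such an axis. Deleting a link $\{R,R'\}$ leaves two subtrees. Let $Y^+$ and $Y^-$ be the unions of their petals. These are connected open sets covering $\mathbb D$, and $Y^+\cap Y^-=R\cap R'$.

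**Lemma 5.2.** *Let $\{R,R'\}$ be essential, with $R$ of type $c$, and let $\gamma\in\Gamma$ have positive degree.*

1. *$R$ is an increasing union of regions $R_{a_k}$ of type $c$ with $n(a_k)$ bounded below. The dual holds for $R'$.*
2. *The Euclidean diameters of $\gamma^nR$ and $\gamma^{-n}R'$ tend to $0$ as $n\to\infty$.*
3. *If the link is on the axis of $\gamma$, with signs chosen so that $\gamma Y^+\subset Y^+$, then $\gamma^n\overline{Y^+}$ and $\gamma^{-n}\overline{Y^-}$ decrease to points $\xi^+$ and $\xi^-$.*

*Proof.* (1) Let $R''$ be the other neighbor of $R$ on an axis through the link. Neither $R'$ nor $R''$ is contained in $R$, since each meets another $c$-petal. Choose $R_{a_0}\subset R$ of type $c$ meeting both. Let $R_*$ be the union of the regions $R_b\supset R_{a_0}$ of type $c$ with $n(b)\ge n(a_0)$.

A tile $m$ containing a frontier point of $R_*$ meets one of these edges $\beta_b$, so $n(m)\ge n(a_0)$. If $m$ had type $c$, then $R_m$ would belong to the union, which is impossible. So the frontier of $R_*$ is covered by $e$-petals.

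If $R_*\neq R$, then $R_*\subset R_a\subset R$ for some $a$. The component of $\mathbb D\setminus\overline{R_*}$ containing $O_a$ has connected frontier, by unicoherence of the plane. That frontier lies in a single $e$-petal. But it meets both $R'$ and $R''$, since each of them meets $R_*$ and $O_a$. So $R_*=R$.

(2) By (1) and Lemma 2.1(2), the Euclidean diameter of $\gamma^n\beta_{a_k}$ tends to $0$ uniformly in $k$. Its small side is $\gamma^nR_{a_k}$, because the closure of the other side contains $\Lambda$.

(3) For large $n$, $\gamma^n(Y^+\cap Y^-)$ lies in a small Euclidean disk centered on $S^1$. The rest of $\mathbb D$ is connected and meets $Y^-\subset\gamma^nY^-$, so it misses $\gamma^nY^+$. The other claim is dual. □

**Proposition 5.3.** *$\mathcal L$ is contained in an invariant lamination $\mathcal L'$ with no periodic gap and no recurrent leaf.*

*Proof.* *Construction.* For each essential link choose a $1$-manifold in $R\cap R'$, closed in $\mathbb D$, which separates $\mathbb D\setminus Y^-$ from $\mathbb D\setminus Y^+$. A regular level of a smooth Urysohn function will do. We can choose these $\Gamma$-equivariantly, because the stabilizer of a link consists of deck transformations. Their noncompact components are pairwise disjoint lines. Each end of such a line accumulates on a point or closed arc of $S^1$, which by Lemma 5.2(2) is not the whole circle.

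Let $\Omega$ be the union of the bays and the interiors of these limit arcs. An element of $\Gamma$ of nonzero degree has no fixed point in $\Omega$: bays are not periodic, and limit arcs shrink under both forward and backward iteration. So no orientation-reversing element preserves a component of $\Omega$. We may therefore orient the components of $\Omega$ equivariantly.

Assign a point of $\Lambda$ to each end as follows. Take its limit point, or the forward endpoint of its limit arc. If that point is in a bay, move on to the forward endpoint of the bay.

This assignment weakly preserves the cyclic order of the ends. Indeed, in the universal cover of a collar of $S^1$, both the upper and the lower limit of the angle are monotone functions of the end. We use the same one throughout each component of $\Omega$, and collapsing bays to endpoints is monotone.

So the geodesics $\lambda^*$, which join the two points assigned to a line $\lambda$ when these are distinct, do not cross. Keep those having bays on both sides. Do this for one periodic gap in each orbit, transport by all lifts, add the result to $\mathcal L$, and take the closure $\mathcal L'$.

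*No gap is periodic.* Suppose $\gamma$ has positive degree and preserves a gap $G'$ of $\mathcal L'$. Then it preserves the gap $G\supset G'$ of $\mathcal L$. Take a link on its axis, with signs as in Lemma 5.2(3). The unbounded connected sets $\gamma Y^+\subset\mathbb D\setminus Y^-$ and $\gamma^{-1}Y^-\subset\mathbb D\setminus Y^+$ are separated by the chosen $1$-manifold, and hence by one line $\lambda$ in it.

Let $\zeta\in\Lambda\setminus\{\xi^+,\xi^-\}$. For all large $n$, the point $\gamma^n\zeta$ has a neighborhood in $\gamma Y^+$, and $\gamma^{-n}\zeta$ has one in $\gamma^{-1}Y^-$. So the orbit of $\zeta$ is infinite, and the ends of $\lambda$ accumulate in the two different arcs between these points. The points assigned to the ends lie in the corresponding closed arcs, and for large $n$ in the open arcs. Thus $\lambda^*$ separates $\gamma^n\zeta$ from $\gamma^{-n}\zeta$.

Taking for $\zeta$ an end of a bay shows that $\lambda^*$ was kept. Taking an ideal point of $G'$ shows that $\lambda^*$ crosses $G'$, a contradiction.

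*No leaf is recurrent.* By Proposition 3.8, consider a leaf $\ell$ inside a periodic gap $G$ of $\mathcal L$. If one side of $\ell$ has no bay, that side is a gap of $\mathcal L'$, and Remark 2.5 applies.

Otherwise take bays $Z_1,Z_2$ on its two sides. By Lemma 5.1, a finite set $\mathcal P$ of petals covers neighborhoods of $Z_1$ and $Z_2$ and a geodesic joining them. If $\lambda^*$ is near $\ell$, it separates $Z_1$ from $Z_2$. Then $\lambda$ either accumulates in $Z_1\cup Z_2$ or crosses that geodesic. In both cases its link has a vertex in $\mathcal P$.

If $\ell$ were recurrent, there would be $2|\mathcal P|+1$ elements $\gamma_j\in\Gamma$ of distinct degrees with $\gamma_{j*}\ell$ near $\ell$. Choose $\lambda^*$ so near $\ell$ that all $\gamma_{j*}\lambda^*$ are near $\ell$ too. Two of the $\gamma_j$ then send the same vertex of the link of $\lambda$ to the same element of $\mathcal P$. That petal is periodic, contradicting Lemma 5.1. □

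A collection is *null* if, for every $\varepsilon>0$, only finitely many $D_i$ have diameter greater than $\varepsilon$. It has *short edges* if, for every $\varepsilon>0$, some compact subset of $U$ meets all components of diameter greater than $\varepsilon$ of all the sets $U\cap f^n(\partial D_i)$. The second condition is automatic when $K$ is totally disconnected.

**Proposition 5.4.** *For a null collection with short edges, $\mathcal L$ has no periodic gap, and the leaves meeting any ball $B\subset\tilde U$ lie in finitely many half-hulls.*

*Proof.* We first show:

$(*)$ for each $N$ and each ball $B$, only finitely many tiles $m$ with $|n(m)|\le N$ have $\operatorname{hull}\bar m\cap B\neq\emptyset$.

By nullity and Lemma 2.1(1), these tiles cover finitely many disks. So it suffices to see that $p$ is proper on $\operatorname{hull}\bar m$. Let $x_k\in\operatorname{hull}\bar m$ tend to $\xi\in S^1$, and let $V$ be a small connected neighborhood of $\xi$ in $\bar m$. Then $x_k$ lies on a segment from the closed convex hull of $V$ to that of $\bar m\setminus V$. Seen from $x_k$, the far end of this segment and a fixed point of $V\cap m$ subtend an angle tending to $0$. So the distance from $x_k$ to $\operatorname{hull}V$ tends to $0$. As $V$ is arbitrarily small, Lemma 2.1 shows that $p(x_k)$ approaches $K$. This proves $(*)$.

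Suppose there is a periodic gap $G$, with an essential link $\{R,R'\}$. In Lemma 5.2(1), the leaves $\beta_{a_k}^*$ lie between $\beta_{a_1}^*$ and $G$, so they meet a fixed ball. By Lemma 3.6 the times $n(a_k)$ are also bounded above. So $(*)$ gives $R=R_a$, and dually $R'=R_b$. These regions meet and are not nested, and $O_a\cap O_b\ne\emptyset$. So $\beta_a$ meets $\beta_b$. A petal containing a common point would be adjacent to both $R$ and $R'$, which is impossible.

By Lemma 3.6, the tiles whose diagonals meet $B$ have bounded times. Now let $\beta$ be a $c$-edge with $\beta^*$ meeting $B$. Its size is bounded below, so it meets a tile of time at most $N$, where $N$ depends only on $B$. Apply Lemma 3.7 to long subarcs of $\beta$. The resulting tiles $m$ have $n(m)\le N$, and $\operatorname{hull}E_m$ passes near $B$. Lemma 3.6 bounds $n(m)$ below. By $(*)$ these tiles belong to a finite set depending only on $B$. One of them contains all of $\beta$, so $\beta^*$ lies in one of its half-hulls. The case of $e$-edges is dual, and limits of basic leaves are covered by enlarging $B$. □

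**Theorem 5.5 (Main Theorem).** *Let $f$ be a homeomorphism of the plane or of a closed orientable surface. Let $\{D_i\}$ be a pruning collection of any cardinality, $P=\bigcup_iI_i$ and $U=\bigcup_{n\in\mathbb Z}f^n(P)$. There is an isotopy $H$ of the identity, supported in $U$, such that $f_P=f\circ H(\cdot,1)$ has the following properties.*

1. *No point of $U$ is recurrent under $f_P$.*
2. *If the collection is null and has short edges, every point of $U$ is wandering under $f_P$.*

*Proof.* By Theorem 1.2, applied to $f^{-1}f_P$, it suffices to find such an $f_P$ strongly homotopic to $f$ rel $K$.

Apply Proposition 4.1 to $\mathcal L'$ to obtain $g$. No gap is periodic, so the projection of each gap is a wandering open set. A recurrent point on the projection of a leaf would make that leaf recurrent. So $g$ satisfies (1).

Under the hypotheses of (2), $\mathcal L'=\mathcal L$. By Lemma 3.6, the forward or the backward iterates of the projection of a half-hull leave every compact subset of $U$. Also $g$ has no periodic point in $U$. So a half-hull meets a sufficiently small ball about any given point in a set whose projection is disjoint from all its other iterates.

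A half-hull has only finitely many boundary leaves meeting a given ball. By Proposition 5.4, each $y\in\tilde U$ therefore has a ball $B_y$ such that, after removing at most one leaf through $y$, each remaining component lies in a gap or in the interior of a half-hull. Any other leaf meeting $B_y$ lies entirely in the interior of a half-hull, and so projects to wandering points.

Hence the leaves whose projections contain nonwandering points form a locally finite family. Their projection $M$ satisfies the hypotheses of Lemma 4.2, which gives the required $f_P$. □

**Corollary 5.6.** *Every invariant probability measure of $f_P:S\to S$ is carried by $K$, and $h_{\rm top}(f_P)=h_{\rm top}(f|_K)$. The wandering points of $f_P$ are dense in $U$.*

*Proof.* The first two claims follow from Poincaré recurrence and the variational principle. For the last, a nonempty open set of nonwandering points would contain recurrent points, by Baire's theorem. □

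## 6. Examples

### Example 1. Infinite fronts for the horseshoe

Let $f$ be the horseshoe of [dC, §6], whose stable and unstable leaves in the square are vertical and horizontal. Given a past $b$ and a future $a$, the points $b.0a$ and $b.1a$ are the vertices of a $(c,e)$-disk $D(b,a)$, with $C$ stable and $E$ unstable. It meets the square in a rectangle hanging from the top side and straddling the middle gap.

*Any family of such disks, for which no vertex has an iterate in $P$, is a pruning collection.*

To see this, let $n\ge1$. The arc $f^n(C_i)$ is a vertical segment, so if it met $P$, its upper endpoint would lie in $P$. The arc $f^{-n}(E_i)$ is a horizontal segment on one side of the middle gap, and the same applies to its inner endpoint. This gives (a) for iterates. Among the $D_i$ themselves, no rectangle is both strictly wider and strictly deeper than another, which gives (a) in one direction or the other.

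For (b), transversality and (a) show that a point of $\mathring C\cap\overline{I\cap I'}$ lies in $\mathring C'$, with both disks on the same side. So this set is open and closed in $\mathring C$, and the dual argument applies to $E'$. Uniform shrinking follows from hyperbolicity.

For a concrete family, let $a$, and $b$ read backwards, consist of $10^41$ followed by a sequence without $00$. The points of the horseshoe in $P$ then all show the word $0^41{*}10^4$ at the origin, where $*$ is either symbol. This word occurs only once in each vertex. So any family of such pairs in which $b$ decreases as $a$ increases, in the unimodal order, is a pruning collection. It may be uncountable.

Theorem 5.5 realizes each of these fronts by a homeomorphism whose recurrent points are exactly those of $f$ with orbits avoiding $P$.

### Example 2. A front that cannot be made wandering

**Theorem 6.1.** *There are a uniformly continuous homeomorphism $f$ of the plane and a countable pruning collection, satisfying all the conditions of [dC] except finiteness, with the following property. For every isotopy $H$ of the identity supported in $U$, the map $g=f\circ H(\cdot,1)$ has a nonwandering point in $U$.*

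*Proof.* *The map.* Let $\mathbb T=\mathbb R^2/10^4\mathbb Z^2$. Let $A$ be a power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ whose expanding eigenvalue exceeds $10^4$. Use orthonormal unstable and stable coordinates $(u,s)$ centered at $o=(2500,0)$, call their directions horizontal and vertical, and put $w=u-s$.

Let $\varphi$ be piecewise linear, with $\varphi(w)=w$ for $|w|\ge3$, with $\varphi(\pm1)=\mp1$, and with breaks only at $\pm1,\pm3$. Let $\chi(s)$ equal $1$ for $|s|\le2$, equal $0$ for $|s|\ge5$, and be linear in between. Then
$$h(u,s)=(u,s)+\chi(s)\,(\varphi(w)-w)\,(1,1)$$
preserves each line $w=\text{const}$ and is increasing on it. So it is a homeomorphism, supported within distance $10$ of $o$. On the strip $|s|\le2$ we have $u\circ h=s+\varphi(w)$.

Extend $h$ so that it commutes with the lattice translations and with $x\mapsto-x$, and put $\tilde f=Ah$. It induces a homeomorphism $f$ of the sphere $\mathbb T/\pm$, fixing the image of $0$. Remove that point and identify the rest with the plane, using polar coordinates $(\log(1/r),2\theta)$ near the puncture. Since $\tilde f$ is linear near $0$, $f$ is uniformly continuous.

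*The disks.* Every segment of length $1000$ contains two disjoint unit segments staying at distance more than $100$ from $\{0,\pm o\}$ in $\mathbb T$. Nested intervals therefore give Cantor sets $\mathcal X,\mathcal Y\subset[0,\frac14]$ with the following property. For $\alpha\in\mathcal X$, $\beta\in\mathcal Y$, $|t|\le20$ and $n\ge1$,
$$A^n(\alpha,t)\ \text{ and }\ A^{-n}(t,\beta)\ \text{ are at distance more than } 50 \text{ from }\{0,\pm o\}.\tag{1}$$

For $y=(\alpha,\beta)\in\mathcal X\times\mathcal Y$, the equations $s=\beta$ and $s+\varphi(w)=\alpha$ have three solutions $q_1(y),q_2(y),q_3(y)$, listed by increasing $w$. They are the vertices of two bigons $D^\pm(y)$, with interiors
$$I^-(y)=\{w<1,\ \alpha-\varphi(w)<s<\beta\},\qquad I^+(y)=\{w>-1,\ \beta<s<\alpha-\varphi(w)\}.$$
Take $E$ to be the horizontal side. By (1), for $n\geq1$ the arcs $\tilde f^n(C)=A^nh(C)$ and $\tilde f^{-n}(E)=A^{-n}E$ shrink uniformly. They stay away from the puncture and from all the bigons.

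Let $z=(\min\mathcal X,\min\mathcal Y)$. Choose $y_j=(\alpha_j,\beta_j)\in\mathcal X\times\mathcal Y$ decreasing strictly to $z$ in both coordinates, with $\alpha_j$ and $\beta_j$ two-sided limit points of $\mathcal X$ and $\mathcal Y$. Our collection consists of all $D_j^\pm=D^\pm(y_j)$.

We have $I_i^-\cap I_j^+=\emptyset$ for all $i,j$. For $i<j$ we have $D_j^-\succ D_i^-$ and $D_i^+\succ D_j^+$. In these relations, and in those between iterates, $D\succ D'$ holds in the strong form $C\cap D'=\emptyset=E'\cap D$. There are no loops. So all the conditions of [dC] hold, except finiteness.

*The semiconjugacy.* The formulas in Theorem 1.3 give $|\Pi_{\tilde f}-\mathrm{id}|\le5$. Suppose $\Pi_{\tilde f}(x)=y\in\mathcal X\times\mathcal Y$. By (1), $\tilde f^n(x)$ avoids the support of $h$ for $n\neq0$. The same formulas then give $y=(u(hx),s(x))$. Thus
$$\Pi_{\tilde f}^{-1}(y)\subset\{q_1(y),q_2(y),q_3(y)\}.\tag{2}$$

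Suppose every point of $U$ is wandering under $g$. The four branch points lie in $K$, so $H$ lifts to $\mathbb R^2$. Let $\hat K,\hat U$ be the preimages of $K,U$. We obtain a lift $\tilde g$ of $g$, with linear part $A$, equal to $\tilde f$ on $\hat K$. Hence $\Pi=\Pi_{\tilde g}$ equals $\Pi_{\tilde f}$ on $\hat K$.

Let $B\subset\hat U$ be a small disk with wandering projection. *One coordinate of $\Pi$ is constant on $B$.* Otherwise, for large $n$, $\tilde g^n(B)$ contains an arc running a very long way along a horizontal strip of bounded width. Likewise $\tilde g^{-n}(B)$ contains one running along a vertical strip. After a lattice translation these arcs cross. So the projection of $B$ meets its image under $g^{2n}$, a contradiction.

In particular, $\Pi(\hat U)$ lies in countably many horizontal and vertical lines.

*The contradiction.* Let $\Delta$ be a small closed disk centered at $q_1(z)$ and missing $q_2(z),q_3(z)$. By (2), every point of $\partial\Delta\cap\Pi^{-1}(z)$ lies in $\hat U$. So it has a neighborhood mapped into the horizontal or the vertical line through $z$. By compactness, $\Pi(\partial\Delta)$ is contained in these two lines near $z$. Hence the winding number $d(y)$ of $\Pi(\partial\Delta)$ about $y$ is constant for $y$ near $z$ in the open upper right quadrant at $z$.

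Fix a large $j$. Choose $y,y'\in\mathcal X\times\mathcal Y$ in that quadrant, near $y_j$ and off the countably many lines. Take $y$ below and to the right of $y_j$, and $y'$ above and to the left. Their $\Pi$-preimages lie in $\hat K$, so (2) applies to them.

Since $q_1(y),q_2(y)\in I^-(y_j)$, the only possible preimage of $y$ is $q_3(y)$, which is outside $\Delta$. So $d(y)=0$. Since $q_2(y'),q_3(y')\in I^+(y_j)$, the only possible preimage of $y'$ is $q_1(y')$, which is inside $\Delta$. As $\Pi$ is proper of degree one, $d(y')=1$. This is a contradiction. □

The theorem of [dC] applies to each finite subcollection in this example. So $U$ is an increasing union of pruning regions and is not itself one, although by Theorem 5.5 all its recurrence can be removed. We do not know whether the same can happen for the horseshoe fronts of Example 1.
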